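# Exact Limit on the Focusing of a Repulsive Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest density that a repulsive Bose-Einstein condensate can reach at the focus of a fast cylindrical lens is obtained in closed form. The formula holds for any smooth density profile and any interaction strength, and an explicit phase correction attains it. We derive it from the three-dimensional Gross-Pitaevskii equation without assuming a shape for the focused cloud. The Thomas-Fermi scaling solution and linear diffraction are its two limiting cases. For three ⁸⁷Rb configurations of Richberg and Martin, to leading order, the scaling solution exceeds the limit at best focus by factors of 2.1 to 3.4, while an uncorrected harmonic lens reaches at least 96% of it.

## I. Introduction

Atom lithography uses light forces to concentrate atoms into nanometre-scale lines [1]. A Bose-Einstein condensate (BEC) is an attractive source because it occupies a single spatial mode. Its focus is limited by diffraction and by repulsion between the atoms, and the two effects are often comparable.

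Richberg and Martin [2] treated this problem with the Thomas-Fermi (TF) scaling solution [3]. They found that it departs from simulations of the Gross-Pitaevskii equation (GPE) for fast clouds. Ray models with added broadening [4], a Gaussian variational method [5] and recent scaling equations for all interaction regimes [6] include wave effects, but they estimate the broadening or prescribe a self-similar profile. Diffraction and caustics in matter-wave lenses were examined in [7]. Optimal focusing has been studied numerically for condensates [8] and analytically for linear waves [9]. To our knowledge, no exact optimum is known for an interacting cloud.

In this paper we show that, for a fast lens, the largest focal density is given by

$$
\sqrt{\frac{g\,n_{\max}}{m}}=\frac1{2\pi}\int\arccos\!\Big[e^{-\pi g\mathcal N(v_x)/\hbar}\Big]dv_x .\tag{1}
$$

Here $m$ is the atomic mass and $g$ the coupling constant. The quantity $\mathcal N(v_x)\,dv_x$ is the number of atoms per unit transverse area whose classical rays reach the focus with velocity in $dv_x$. We also find the phase that attains Eq. (1), and bound the loss when that phase is omitted.

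We build on inverse scattering [10] and the Zakharov-Manakov connection formula [11]. Bounding a potential through a trace formula follows Gesztesy, Holden and Simon [12]. Sharp amplitude bounds are known for finite-gap and reflectionless potentials [13], whereas a finite cloud requires one for partial reflection. Carles [14] introduced the description of line foci and long-range foci by one-dimensional scattering, the latter for small data.

## II. The Inverse Scattering Model

The condensate obeys

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac m2\omega_x^2(t)x^2+g|\psi|^2\Big]\psi,\qquad g>0.\tag{2}
$$

Near the focus it forms a thin sheet. We will show that each line through the sheet then satisfies, in suitable units,

$$
iq_\tau=-\tfrac12q_{XX}+|q|^2q.\tag{3}
$$

We first ask how large a solution of Eq. (3) can become. In this section $q$ is any Schwartz function of $X$, and no approximation is made.

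The associated scattering problem is

$$
\Psi_X=\begin{pmatrix}iv/2&q\\ \bar q&-iv/2\end{pmatrix}\Psi .\tag{4}
$$

Let $\Psi^-\sim(0,e^{-ivX/2})$ as $X\to-\infty$, and $\Psi^+\sim(e^{ivX/2},0)$ as $X\to+\infty$. For real $v$,

$$
\Psi^-=b\Psi^++a\tilde\Psi^+,\qquad \tilde\Psi=(\bar\Psi_2,\bar\Psi_1),\qquad |a|^2-|b|^2=1 .
$$

We use the following standard facts [10].

- The map $q\mapsto b$ is a diffeomorphism of Schwartz space.
- The function $a$ is analytic and free of zeros for $\operatorname{Im}v>0$, tends to 1, and is determined by $|b|$.
- Evolution by Eq. (3) multiplies $b$ by $e^{-iv^2\tau/2}$. Moving the origin to $X$ multiplies it by $e^{ivX}$.
- The energy satisfies $\int v^2\ln|a|\,dv=\pi\int(|q_X|^2+|q|^4)\,dX$.

At $X=0$ write $\Psi^-=a_-(f_-,1)$ and $\Psi^+=a_+(1,-f_+)$. Equation (4) gives $\partial_X(|\Psi_2|^2-|\Psi_1|^2)=|\Psi|^2\operatorname{Im}v$. Hence $|f_\pm|<1$ and $a_\pm\ne0$ in the closed upper half-plane, inside which these functions are analytic. On the real axis, Wronskians give

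$$
a=a_+a_-(1+f_+f_-),\qquad b=a_-\bar a_+(f_-+\bar f_+),\qquad |a_\pm|^{-2}=1-|f_\pm|^2.\tag{5}
$$

The field is recovered from $r=b/a$ by

$$
a_+=1+P_+[\bar r\,P_-(ra_+)],\qquad q(0)=\frac1{2\pi}\int ra_+\,dv,\tag{6}
$$

where $P_\pm$ project onto functions analytic in the upper and lower half-planes. The Neumann series converges because $\sup|r|<1$. It shows that $q$, in the supremum norm, is Lipschitz in $r$ on bounded subsets of $L^1\cap L^\infty$ with $\sup|r|$ bounded away from 1.

We now define

$$
\theta=\arcsin|r|,\quad h_\pm=\arctan f_\pm,\quad \sigma=\operatorname{Re}(h_-+h_+),\quad D=h_--h_+=d+i\kappa .
$$

The arctangent maps the unit disk onto the strip $|\operatorname{Re}h|<\pi/4$, so $|\sigma|,|d|<\pi/2$. By Eq. (5), $|r|=|\sin(\sigma+i\kappa)|/|\cos D|$, which rearranges to

$$
\sin^2\theta-\sin^2\sigma=\sin^2\theta\sin^2d+\cos^2\theta\sinh^2\kappa .\tag{7}
$$

Thus $|\sigma|\le\theta$.

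The Riccati equation $f_-'=ivf_-+q-\bar qf_-^2$ gives

$$
f_-=\frac{iq}{v}+\frac{q_X}{v^2}-\frac{i(q_{XX}-|q|^2q)}{v^3}+\dots,
$$

and $f_+$ follows on replacing $q(X)$ by $\bar q(-X)$. If $H$ is analytic in the upper half-plane and $H\simeq ic/v$ with $c$ real, closing the contour gives $\int\operatorname{Re}H\,dv=\pi c$. We apply this rule to $h_-+h_+$, and to $v^2(h_-+h_+)$ minus its polynomial part, which is imaginary on the real axis. At $X=0$,

$$
\operatorname{Re}q=\frac1{2\pi}\int\sigma\,dv,\qquad \tfrac43(\operatorname{Re}q)^3-\operatorname{Re}q_{XX}=\frac1{2\pi}\int v^2\sigma\,dv .\tag{8}
$$

Translations, constant phases and time evolution leave $\theta$ unchanged. Therefore

$$
|q(X,\tau)|\le Q\equiv\frac1{2\pi}\int\theta\,dv\qquad\text{for all }X,\tau.\tag{9}
$$

This bound is sharp: $q(0)=Q$ *if and only if* $b\ge0$. Indeed, $q(X)\to\bar q(-X)$ exchanges the labels $\pm$ and conjugates $b$. If $b\ge0$, then $q$ is invariant, so $D=0$ and $\sigma\geq0$, and Eq. (7) gives $\sigma=\theta$. Conversely, $\sigma=\theta$ forces $\kappa=0$ on the real axis, hence $D=0$. Then $a_+=a_-$, since both are free of zeros, tend to 1 and have the same modulus. Equation (5) then gives $b\ge0$.

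Equation (8) also limits the full width at half maximum (FWHM) of the density. Choose the phase so that a peak of $|q|$ has the real value $q_p>0$. While $\operatorname{Re}q\ge0$, its second derivative is at least $-Q_2$, where $Q_2=\int v^2\theta\,dv/2\pi$. Consequently

$$
\text{FWHM}\ge2\big[(2-\sqrt2)\,q_p/Q_2\big]^{1/2}.\tag{10}
$$

Next we bound the loss caused by a phase error. Let $b_\lambda=|b|e^{i\lambda\Phi}$ for $0\le\lambda\le1$. We take $|b|$ smooth and supported in an interval $I$, and $\Phi$ smooth on that support. The loss is

$$
\ell(\lambda)=\int(\theta-\sigma)\,dv=2\pi[Q-\operatorname{Re}q(0)],\qquad \ell(0)=0 .
$$

Let a dot denote $\partial_\lambda$, and set $J=(\Psi^+,\Psi^-)$ and $E=\dot JJ^{-1}$ at $X=0$. Then $E_{12}-E_{21}$ is analytic and behaves as $2i\operatorname{Re}\dot q/v$. On the real axis,

$$
J=J_0\begin{pmatrix}1&b\\0&a\end{pmatrix},\qquad J_0=(\Psi^+,\tilde\Psi^+)\in SU(1,1).
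$$

The off-diagonal entries of $\dot J_0J_0^{-1}$ are complex conjugates, and $\dot a=0$. Hence

$$
\operatorname{Re}(E_{12}-E_{21})=\operatorname{Re}[i\Phi\,ra_+^2(1+f_+^2)].
$$

Equation (5) gives $ra_+^2(1+f_+^2)=\tan D+\tan(2\operatorname{Re}h_+)$, so the contour rule yields

$$
\dot\ell=\int_I\Phi\,\operatorname{Im}\tan D\,dv .\tag{11}
$$

Write $\operatorname{Im}\tan D=\rho\zeta$, where

$$
\zeta=\frac{\sinh\kappa}{\cos d},\qquad \rho=\operatorname{Re}\sec D=\frac{\sqrt{\sec^2d+\zeta^2}}{1+\zeta^2}.
$$

Since $\sec D-1=O(v^{-2})$, we have $\int(\rho-1)\,dv=0$. Outside $I$, Eq. (7) gives $\kappa=0$ and $\rho\ge1$. Thus $\int_I\rho\,dv\le|I|$.

Where $\theta>0$, define $\sigma'\ge0$ by $\cos\sigma'=\cos\theta\sqrt{1+\zeta^2}$. Equation (7) says that $|\sin\sigma|=\cos d\,\sin\sigma'$, so $\sigma\le\sigma'\le\theta$. Using $|ab|=\sin\theta/\cos^2\theta$,

$$
\rho\Big(1-\frac{\zeta^2}{|ab|}\Big)\ge\frac{\cos\theta}{\cos\sigma'}\Big(1-\sin\theta+\frac{\sin^2\sigma'}{\sin\theta}\Big)\ge1-(\tan\theta+2\cos\theta)(\theta-\sigma).
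$$

The last step holds because the middle expression is convex in $\sigma'$, and so lies above its tangent at $\sigma'=\theta$.

Set $K=\max(\tan\theta+2\cos\theta)$ and $M=\max(\Phi^2|ab|)$. Integration gives $\int_I\rho\zeta^2/|ab|\,dv\le K\ell$. The Cauchy-Schwarz inequality in Eq. (11) then gives $\dot\ell\le(M|I|K\ell)^{1/2}$. At $\lambda=1$,

$$
|q(0)|\ge Q-\frac{KM|I|}{8\pi}.\tag{12}
$$

This is a nonlinear counterpart of Maréchal's estimate for an aberrated optical focus.

## III. The Focusing Potential

We now express $b$ in terms of the cloud that enters the lens at $t=0$. The classical rays are proportional to $\beta(t)$, where $\beta_{tt}+\omega_x^2\beta=0$ and $\beta(0)=1$. Let $t_f$ be the first zero of $\beta$, and let $\Omega=-\beta_t(t_f)$. This covers both thick and thin lenses. As in the compression zone of [2], radial expansion is described by a factor $\gamma(t)>0$ linear in $t$. We normalize it by $\gamma(t_f)=1$.

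Let $R_x$ be the axial size at entry and $R_\perp$ the radial size at $t_f$. We introduce

$$
U=\Omega R_x,\quad\varepsilon=\frac{\hbar}{m\Omega R_x^2},\quad\delta=\frac{\hbar}{m\Omega R_\perp^2},\quad\xi=-\frac{x}{\beta R_x},\quad\mathbf Y=\frac{\mathbf r_\perp}{\gamma R_\perp},\quad G=\int_0^t\frac{\Omega\,dt'}{\beta\gamma^2},
$$

and write

$$
\psi=\sqrt{\frac{\hbar\Omega}{g\beta\gamma^2}}\;W\exp\Big[\frac{im}{2\hbar}\Big(\frac{\beta_t}{\beta}x^2+\frac{\gamma_t}{\gamma}r_\perp^2\Big)\Big].
$$

With $\eta=\varepsilon/\beta$, Eq. (2) becomes exactly

$$
iW_G=\eta\mathcal HW+|W|^2W,\qquad\mathcal H=-\frac{\gamma^2}2\partial_\xi^2-\frac{\delta\beta^2}{2\varepsilon}\nabla_Y^2 .\tag{13}
$$

The initial state is $W=Ae^{i\varphi}$ with $A\ge0$, and $\varphi$ includes any correcting phase mask. The ray labelled $\xi$ arrives with velocity $U\xi$, so

$$
\nu\equiv A^2=g\mathcal N(U\xi)/\hbar .
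$$

By a *fast lens* we mean the limit $\varepsilon\to0$ with $\delta=O(\varepsilon)$, under the following assumptions.

- The functions $\beta$, $\gamma$ and $\omega_x^2/\Omega^2$ are fixed and smooth in $\Omega t$.
- The amplitude $A(\xi,\mathbf Y)$ is a fixed Schwartz function of any size.
- The phase $\varphi$ is smooth and may depend on $\varepsilon$, with each derivative uniformly $O(\ln\varepsilon^{-1})$.

The focal variables are

$$
X=\frac{mUx}{\hbar},\qquad\tau=\frac{mU^2(t-t_f)}{\hbar},\qquad\psi=\sqrt{\frac{mU^2}{g}}\;\frac q\gamma\,e^{im\gamma_tr_\perp^2/2\hbar\gamma}.
$$

As the focus is approached, $G=L-\ln|\tau|+O(\varepsilon|\tau|)$. This defines $L=\ln\varepsilon^{-1}+\text{const}$. Put $T=L^{12}$. Section V proves that at $\tau=-T$, in every Schwartz seminorm of the bracket,

$$
q=T^{-1/2}e^{-iX^2/2T}W_T(-X/T),\qquad W_T=e^{i\varphi-i\nu(L-\ln T)}\big[A+O(L^2/T)\big].\tag{14}
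$$

It also proves that Eq. (3) describes each line from then on.

To find the scattering data of Eq. (14), set $z=(X+vT)/\sqrt T$, $u_1=e^{-ivX/2-iv^2T/2}\Psi_1^-$ and $u_2=e^{ivX/2}\Psi_2^-$. Then

$$
\partial_zu_1=W_Te^{-iz^2/2}u_2,\qquad\partial_zu_2=\bar W_Te^{iz^2/2}u_1,
$$

with $W_T$ evaluated at $\xi=v-z/\sqrt T$. As $z\to+\infty$, $(u_1,u_2)$ tends to $(b,a)$, with $b$ referred to $\tau=0$.

For $|z|>Z=T^{1/6}$, substitute

$$
u_1=\hat u_1+\frac{iW_T}{z}e^{-iz^2/2}\hat u_2,\qquad u_2=\hat u_2-\frac{i\bar W_T}{z}e^{iz^2/2}\hat u_1 .
$$

This gives $\partial_z\hat u_{1,2}=\mp i(|W_T|^2/z)\hat u_{1,2}$, up to coefficients whose integral is $O(L/Z)$.

For $|z|<Z$, freezing $W_T$ at $\xi=v$ costs $O(LZ^2/\sqrt T)$. What remains is the Landau-Zener system, whose fundamental matrix is bounded. The required solution has

$$
u_1=\frac{W_Te^{\pi\nu/2}}{\Gamma(1-i\nu)}\int_0^\infty k^{-i\nu}e^{-i(k-z)^2/2}dk .
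$$

Up to errors $O(1/|z|)$, it connects $(0,|z|^{i\nu})$ at negative $z$ to

$$
\Big(\frac{\sqrt{2\pi}\,e^{-i\pi/4}W_Te^{\pi\nu/2}}{\Gamma(1-i\nu)}z^{-i\nu},\;e^{\pi\nu}z^{i\nu}\Big)
$$

at positive $z$. When the three regions are joined, $Z$ and $T$ cancel. With uniform errors $O(1/L)$, we obtain the Zakharov-Manakov form [11]:

$$
a=\exp\Big[\pi\nu+i\,\mathrm{PV}\!\!\int\frac{\nu(\xi)\,d\xi}{v-\xi}\Big],\qquad b=\sqrt{e^{2\pi\nu}-1}\;e^{i(\varphi-\varphi_{\rm opt})}.\tag{15}
$$

Here all functions are evaluated at $\xi=v$, and

$$
\varphi_{\rm opt}=L\nu+\Lambda-\arg\Gamma(1+i\nu)+\frac\pi4,\qquad
\Lambda(v)=\lim_{c\to0}\Big[\int_{|\xi-v|>c}\frac{\nu(\xi)\,d\xi}{|\xi-v|}+2\nu(v)\ln c\Big].\tag{16}
$$

The energy is bounded and $|r|^2\le2\ln|a|$, so $\int v^2|r|^2dv$ is bounded. The error in $r$ therefore also vanishes in $L^1$. By Eq. (6), Eq. (15) determines the entire focal field with a uniformly vanishing error.

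## IV. Results

Equation (15) gives $\cos\theta=e^{-\pi\nu}$, whatever the phase $\varphi$. Combining this with Eq. (9) and Section V gives our main result.

*For a fast lens and any fixed $C_0>0$, the density satisfies*

$$
|\psi|^2\le\frac{mU^2}{g}\big[Q(\mathbf Y)^2+o(1)\big],\qquad Q(\mathbf Y)=\frac1{2\pi}\int\arccos e^{-\pi\nu(\xi,\mathbf Y)}d\xi ,\tag{17}
$$

*uniformly in space, from entry until $\tau=C_0L$. For $\varphi=\varphi_{\rm opt}$, equality holds at $x=0$, $t=t_f$, on all lines $\mathbf Y$ at once.*

In physical units this is Eq. (1).

We now take the TF cloud of [2], $\nu=\nu_0(1-\xi^2-Y^2)_+$, with

$$
\nu_0=\frac{\mu}{\hbar\Omega\,b_r^2(t_f)} .
$$

Here $\mu$ is the chemical potential in the trap and $b_r$ is the radial expansion factor since release. Axial expansion before the lens is neglected.

To meet the smoothness assumption, we cut $A$ off smoothly in the layer $\nu<\nu_c$, and let $\nu_c\to0$ after $\varepsilon\to0$. Inside the layer $|r|=O(\sqrt{\nu_c})$. Outside it, $L\nu$ is unchanged, while $\Lambda$ and $a$ converge uniformly because the profiles are uniformly Lipschitz. By Eq. (6), the effect of the cutoff on the field given by Eq. (15) vanishes uniformly in $\varepsilon$. The same cutoff extends the bounds of Section II to this profile.

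On the axis $\mathbf Y=0$, Eq. (17) becomes

$$
n_{\max}=\frac{mU^2}{4g}F^2(\nu_0),\qquad F(\nu_0)=\frac2\pi\int_0^1\arccos e^{-\pi\nu_0(1-\xi^2)}d\xi .\tag{18}
$$

The smallest equivalent width $w=\int|\psi|^2dx/\max|\psi|^2$ is therefore

$$
w_{\min}=\frac{16\nu_0}{3F^2}\,\frac{\hbar}{mU}.\tag{19}
$$

Since $\theta$ decreases with $|v|$, we also have $Q_2\le Q/3$. By Eq. (10), an axial peak of density $n$ has a FWHM of at least $2.65\,(n/n_{\max})^{1/4}\hbar/mU$.

For comparison, near the focus the axial scaling equation of [2] reads $\partial_t^2b_x=\omega_{0x}^2/(b_x^2b_r^2)$, with incoming speed $\Omega$. Its turning point is $b_x=2\omega_{0x}^2/(\Omega b_r)^2$. Using $\mu=m\omega_{0x}^2R_x^2/2$, the peak density there is $n_{\rm TF}=mU^2/4g$. Thus

$$
n_{\max}=F^2n_{\rm TF},\qquad w_{\min}=w_{\rm TF}/F^2 .
$$

Because $F<1$, the scaling solution always predicts an unattainable focus. Expanding Eq. (18) with $s=\pi\nu_0$ gives

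$$
F=\sqrt{\frac s2}\Big(1-\frac s8+\frac{s^2}{192}+\frac{5s^3}{3072}-\dots\Big),\qquad F\simeq1-\frac{\ln2}{2s}\quad(s\gg1).\tag{20}
$$

The leading small-$s$ term is the linear diffraction limit. Large momentum kicks increase $\Omega$ and eventually make $\nu_0$ small. The attainable density then grows only as $\Omega$, whereas the scaling solution grows as $\Omega^2$. That solution must therefore fail at large kicks, as was observed in [2].

It remains to find how close an uncorrected harmonic lens, $\varphi=0$, comes to the limit. For the TF profile, the integral in Eq. (16) is elementary:

$$
\Lambda=\nu\ln(\nu/\nu_0)-3\nu+2\nu_0(1-Y^2).
$$

Terms linear in $\nu$ are quadratic in $v$ and only shift the focal time. At $\tau=2\nu_0(L-\ln\nu_0-2-c)$, with $c$ free, the phase of $b$ on every line is $-\phi_S(\nu)-c\nu$ plus a constant. Here

$$
\phi_S(\nu)=\frac\pi4+\nu\ln\nu-\nu-\arg\Gamma(1+i\nu)\tag{21}
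$$

is the Landau-Zener Stokes phase.

Its second derivative is $\phi_S''=1/\nu-\nu\sum_{j\ge1}2j/(j^2+\nu^2)^2$. The Mathieu-Makai inequalities [15] place this sum between $1/(\nu^2+\frac12)$ and $1/\nu^2$. Hence $\phi_S$ is convex and decreases from $\pi/4$ to 0, with

$$
|\phi_S'|\le\tfrac12\ln\Big(1+\frac1{2\nu^2}\Big).\tag{22}
$$

After refocusing, the aberration due to interactions is therefore at most one eighth of a wave, at any interaction strength.

For $\nu_0\le\frac12$ we apply Eq. (12) with $-\Phi=\phi_S+0.83\nu-0.58$. The Taylor series of $\ln\Gamma$ gives the following values.

| $\nu$ | 0 | 0.02 | 0.05 | 0.1 | 0.3 | 0.35 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|---|---|
| $-\Phi$ | 0.2054 | 0.1353 | 0.0759 | 0.0155 | −0.0440 | −0.0357 | −0.0220 | 0.0179 |
| $\lvert ab\rvert$ | 0 | 0.39 | 0.71 | 1.28 | 6.07 | 8.50 | 11.8 | 22.6 |

At $\nu=0.25$ the convex function $-\Phi$ equals $-0.0454$ and has slope $-0.050$, while its slope at $0.3$ is positive. Its minimum therefore lies between these points and exceeds $-0.05$. Since $|ab|$ increases with $\nu$, checking each interval gives $M<0.017$. The function $\tan\theta+2\cos\theta$ is increasing, so $K\le5.13$. The peak density $n_h$ of the harmonic lens thus obeys

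$$
F-\frac{0.017K}{2\pi}\le\sqrt{\frac{n_h}{n_{\rm TF}}}\le F\qquad(\nu_0\le\tfrac12).\tag{23}
$$

The two sides differ by less than $0.014$. Choosing instead $-\Phi=\phi_S-\pi/4$ shows that $n_h/n_{\max}\to1$ as $\nu_0\to0$.

For larger $\nu_0$ we return to Eq. (11), with $I=[-1,1]$. Since $D$ is real outside $I$, it continues analytically to the complement of $I$. With $v=(z+1/z)/2$, the function $\chi=\tan(D/2)$ maps the unit disk into itself and vanishes at $z=0$. Carathéodory's coefficient bound then gives

$$
\tan D=\frac1{1-\chi}-\frac1{1+\chi}=\sum_jc_jz^j,\qquad c_j\in[-2,2].
$$

Write $v=\cos\vartheta$ and $\Phi\sin\vartheta=\sum_{j\ \rm odd}\Phi_j\sin j\vartheta$. Then Eq. (11) gives $\ell\le\pi\sum|\Phi_j|$. A constant phase and a time shift remove $j=1$ and $j=3$.

For $\Phi=-\phi_S$, Parseval's identity gives $\sum(j^2-1)\Phi_j^2=\frac2\pi\int_0^\pi\sin^2\vartheta\,(\partial_\vartheta\Phi)^2d\vartheta$. The sum of $1/(j^2-1)$ over odd $j\ge5$ is $1/8$. Therefore

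$$
F-\sqrt{\frac{n_h}{n_{\rm TF}}}\le\sum_{j\ge5}|\Phi_j|\le\Big[\frac1{2\pi}\int_0^{\nu_0}\nu\,\phi_S'^2\sin2\vartheta\,d\nu\Big]^{1/2}\le\sqrt{\frac\pi{96}},\tag{24}
$$

where $\sin^2\vartheta=\nu/\nu_0$ with $\vartheta\le\pi/2$, and the last step uses Eq. (22).

Since $F(\frac12)\simeq0.728$, the harmonic lens reaches more than half of $n_{\max}$ for every $\nu_0\ge\frac12$. By dominated convergence the integral vanishes as $\nu_0\to\infty$. In that limit $n_h/n_{\rm TF}\to1$, which recovers the scaling solution.

Finally, we evaluate these formulas for the ⁸⁷Rb cloud of [2]. It has $10^5$ atoms, scattering length $100a_0$ and trap frequencies $2\pi\times(10,70,70)$ Hz. These give $\mu/\hbar=3.31\times10^3\ \mathrm{s^{-1}}$ and $R_x=35.0\ \mu$m.

A Gaussian lens of radius $\sigma_z=100\ \mu$m that focuses at its centre has focal length $0.5531\sigma_z$ [4], so $\Omega=v_z/(0.5531\sigma_z)$. We take the arrival speeds $v_z$, the times $t_f$ and $b_r^2=1+\omega_{0r}^2t_f^2$ from [2]. In all three cases $\varepsilon<2\times10^{-4}$ and $\delta<4\times10^{-3}$. The leading-order values are:

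| Kick | $\Omega$ (s⁻¹) | $\nu_0$ | $n_{\max}/n_{\rm TF}$ | $w_{\rm TF}$ (nm) | $w_{\min}$ (nm) | $n_h/n_{\max}$ |
|---|---|---|---|---|---|---|
| $32\hbar k$ | $3.85\times10^3$ | 0.43 | 0.48 | 12.5 | 25.8 | > 0.96 |
| $64\hbar k$ | $7.06\times10^3$ | 0.36 | 0.42 | 5.6 | 13.3 | > 0.96 |
| $128\hbar k$ | $1.38\times10^4$ | 0.22 | 0.29 | 1.8 | 6.1 | > 0.97 |

All three cases lie in the crossover between diffraction and repulsion, and a phase mask could raise the peak by at most 4%. These values refer to best focus. The widths reported in [2] refer to the fixed plane at the lens centre, so they are not directly comparable.

## V. Validity for the Three-Dimensional GPE

We now prove the two statements used in Section III. The first is Eq. (14). The second is that the solution of Eq. (2) stays uniformly close to the line-by-line solution of Eq. (3) for $-T\le\tau\le C_0L$.

*Before the focal zone.* In Eq. (13), put $W=e^{iS}(A+B)$ with $S=\varphi-\nu G$. Then

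$$
iB_G=(2A\operatorname{Re}B+|B|^2)(A+B)+\eta\,e^{-iS}\mathcal He^{iS}(A+B).
$$

The last operator has coefficients $O(L^2\eta)$, and $\eta$ is comparable to $\varepsilon e^G$. The linear part, $iB_G=2\nu\operatorname{Re}B$, produces only linear growth in $G$, which the exponential growth of $\eta$ absorbs. Successive approximation with zero initial data therefore gives terms $B_j=O((L^2\eta)^j)$ in every Schwartz seminorm. After $N$ terms the residual is $O((L^2\eta)^{N+1})$.

We measure the remainder in $W$ in the $L^2$ norm with up to $k\ge2$ factors of $\xi$, $\mathbf Y$ or $L^{-1}\partial$. These scaled derivatives of the approximate solution are bounded. While the remainder is at most 1 in modulus, the energy estimate therefore gives a growth rate $C_k$ per unit $G$, independent of $N$.

For $N+1>C_k$, Gronwall's inequality bounds the remainder by $O((L^2\eta)^{N+1})$. For $\tau\le-T$ we have $L^2\eta=O(L^{-10})$, so Sobolev embedding closes the argument. Since $N$ and $k$ are arbitrary, Eq. (14) follows. We also obtain $|q|^2=\eta|W|^2=O(1/T)$ at all earlier times.

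*The one-dimensional solution.* Let $q_0$ solve Eq. (3) on each line, with the exact data at $\tau=-T$. Conservation of mass and energy bounds $|q_0|$ uniformly. For $\tau\le-1$, write $q_0=|\tau|^{-1/2}e^{iX^2/2\tau}V(X/\tau,\tau)$ and define

$$
\mathcal E=\|V_\xi\|_2^2+|\tau|\,\big\||V|^2-\nu\big\|_2^2 .
$$

From $iV_\tau=-V_{\xi\xi}/2\tau^2+|V|^2V/|\tau|$ we find

$$
\frac{d\mathcal E}{d\tau}=-\big\||V|^2-\nu\big\|_2^2-\frac2{|\tau|}\int\nu_\xi\operatorname{Im}(\bar VV_\xi)\,d\xi\le\frac{C\sqrt{\mathcal E}}{|\tau|}.
$$

By Eq. (14), $\mathcal E(-T)=O(L^2)$, so $\mathcal E=O(L^2)$ throughout. The inequality $\|V\|_\infty^3\le3\|V\|_4^2\|V_\xi\|_2$ then gives

$$
\sup_X|q_0|^2\le C\Big[\frac{L^{2/3}}{|\tau|}+\Big(\frac L{|\tau|}\Big)^{4/3}\Big],\qquad -T\le\tau\le-1.\tag{25}
$$

We also use the interaction Morawetz estimate [16]. For Eq. (3), it bounds $\iint[(\partial_X|q_0|^2)^2+|q_0|^6]\,dX\,d\tau$ by a constant that depends only on the mass and energy. The $X$ integral controls $\sup_X|q_0|^5$, so $\int\sup_X|q_0|^5d\tau\le C$.

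It follows that

$$
\int_{-T}^{C_0L}\sup_{X,\mathbf Y}|q_0|^2d\tau=O(L),\qquad\sup_{\mathbf Y}\int_{-T}^{C_0L}\sup_X|q_0|^2d\tau=O(L^{9/10}).\tag{26}
$$

For the first estimate, use Eq. (25) when $\tau<-L$ and the uniform bound afterwards. For the second, use Eq. (25) when $\tau<-L^{3/2}$, and the Morawetz bound with Hölder's inequality afterwards.

*Through the focus.* In focal variables, Eq. (2) is exactly

$$
iq_\tau=-\tfrac12q_{XX}+|q|^2q+\Big[(\gamma^{-2}-1)|q|^2+\frac{\varepsilon^2\omega_x^2}{2\Omega^2}X^2-\frac{\varepsilon\delta}{2\gamma^2}\nabla_Y^2\Big]q .
$$

The bracket is $\varepsilon$ times an expression with coefficients $O(T)$. Treating it as a perturbation, we construct $q_0+\varepsilon q_1+\dots+\varepsilon^Nq_N$, with $q_j(-T)=0$ for $j\ge1$.

Each $q_j$ solves the linearization of Eq. (3) on a single line, with a source built from earlier terms. The same triangular structure holds for all derivatives and polynomial moments, including those of $q_0$. The linearized $L^2$ growth rate is at most $\sup_X|q_0|^2$. By the second estimate in Eq. (26), every Schwartz seminorm of every $q_j$ is therefore $e^{o(L)}=\varepsilon^{-o(1)}$. The residual is $\varepsilon^{N+1-o(1)}$.

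We measure the remainder in $L^2(\mathbb R^3)$ with up to two factors of $\varepsilon\partial_X$, $\varepsilon\nabla_Y$ or $\varepsilon^2X$. Commutators of these factors with the linear Hamiltonian contribute a growth rate $O(\varepsilon)$. While the remainder is below $\varepsilon$ in modulus, its total growth rate is at most $C\sup|q_0|^2+O(\varepsilon^{1/2})$, with $C$ independent of $N$.

The first estimate in Eq. (26) then limits the amplification to $\varepsilon^{-C'}$, with $C'$ also independent of $N$. Sobolev embedding costs a further $\varepsilon^{-3/2}$. Taking $N>C'+2$ closes the argument and gives

$$
\sup_{X,\mathbf Y}|q-q_0|\le\varepsilon^{1-o(1)},\qquad -T\le\tau\le C_0L .
$$

Together with Eqs. (6), (9) and (15), this proves Eq. (17).

## VI. Conclusions

We have determined the highest density of a repulsive BEC at a fast line focus, together with the phase that attains it. For a TF cloud, a single function $F(\nu_0)$ corrects both the peak density and the equivalent width of the scaling solution, across the whole crossover from diffraction to repulsion. The only aberration that interactions leave in a refocused harmonic lens is the Stokes phase, and its cost is a few percent at most for the examples considered.

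The three-dimensional result is asymptotic, and we have not evaluated its corrections at finite $\varepsilon$. The peak density and equivalent width bounds are sharp, but the FWHM bound is not. All results concern the GPE. When the width approaches the scattering length, as it does for the largest kick above, a comparison with experiment will also require corrections to that equation.
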